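\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Inhomogeneous closed cosmologies with a perfect fluid and a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed, spherically symmetric universes containing a perfect fluid
and a scalar field with potential $V_0e^{-\kappa\phi}$, without assuming
spatial homogeneity. For $\kappa^2\geq2$ we prove that every such spacetime
has finite lifetime and finite four-volume, with bounds that depend only on
the data on one Cauchy surface. No smallness or initial contraction is
required. The threshold is sharp, since for each $\kappa^2<2$ there is a
closed solution that expands forever. In that range the same bounds hold
when the initial potential energy is small enough, however large the
inhomogeneities. The fluid may be replaced by any matter with non-negative
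energy density and pressures, and the exponential by any potential with
$-V'\geq\sqrt2\,V\geq0$ and at most exponential growth. The proof uses
monotonic functions along curves that maximize a weighted proper time.
\end{abstract}

\maketitle

\section{Introduction}

A scalar field with a positive potential has negative pressure when it rolls
slowly, and it can therefore keep a closed universe from recollapsing. The
exponential potential $V=V_0e^{-\kappa\phi}$ is the standard setting for
deciding when this happens. For $\kappa^2<2$ it supports power-law inflation,
which attracts large classes of homogeneous models
\cite{Halliwell,KitadaMaeda} and is stable under inhomogeneous perturbations
\cite{Ringstrom}. Coley and Goliath \cite{CG} analysed the closed
Friedmann-Robertson-Walker (FRW) and Kantowski-Sachs models with such a field
and a perfect fluid. They found that the expanding models recollapse when
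$\kappa^2>2$, and that both recollapse and eternal inflation occur when
$\kappa^2<2$. Related studies of closed homogeneous models include
\cite{HCW,HO,Leon}. All of these treatments of closed models rest on a
reduction to ordinary differential equations.

Both families in \cite{CG} are spherically symmetric, so it is natural to ask
whether the threshold $\kappa^2=2$ survives when homogeneity is dropped. This
is a case of the closed-universe recollapse problem \cite{BGT}. Without a
potential, Lin and Wald \cite{LW} settled that problem for Bianchi type IX.
Burnett \cite{Burnett1,Burnett2} settled it in spherical symmetry, in the
following form: a spacetime with a compact Cauchy surface that obeys the
dominant energy condition and has non-negative pressures has a finite
\emph{lifetime}, meaning that the lengths of its timelike curves are bounded.
A positive potential violates the pressure condition, and also the strong
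energy condition. There are Hawking-type theorems that admit scalar
potentials \cite{GW,BFK}, but they assume initial contraction and some
control of the scalar field throughout the evolution. We know of no
recollapse theorem for arbitrary inhomogeneous data with an exponential
potential.

Here we prove that \emph{all closed spherically symmetric models have finite
lifetime if and only if $\kappa^2\geq2$}. This extends the finite lifetime of
the models with $\kappa^2>2$ in \cite{CG} to inhomogeneous spacetimes, and it
includes the critical value $\kappa^2=2$. It also extends Burnett's
conclusion to matter whose pressure may be negative and unbounded. In
Sec.~\ref{sec:models} we introduce a weighted proper time and derive an
evolution inequality along the curves that maximize it. In
Sec.~\ref{sec:global} we follow these curves through an expanding and a
contracting phase, and bound the lifetime and the volume. The precise theorem
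is stated in Sec.~\ref{sec:summary}.

Several ingredients have earlier sources. Extremizing length in a conformally
rescaled metric is a known way of proving diameter bounds \cite{ShenYe}, and
weighted Raychaudhuri equations underlie \cite{GW}. Tonioni \cite{Tonioni}
recently used a weighted length and a focusing inequality in conformal time
to exclude horizons in FRW compactifications. His inequality is the closest
analogue known to us of Eq.~(\ref{eq:Theta}) below. Our weight depends on the
weighted time already accumulated, as in the variational principle of
Herglotz \cite{Herglotz}. We handle this dependence by applying Penrose's
argument \cite{Penrose} in one extra dimension.

\subsection{Matter model}\label{sec:matter}

We use signature $(-+++)$ and set $8\pi G$ and the speed of light to one. The
field equations are
\begin{equation}\label{eq:field}
 R_{ab}=\phi_{,a}\phi_{,b}+Vg_{ab}+\tau_{ab},\qquad
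 \Box\phi=V'(\phi),\qquad
 \tau_{ab}=T_{ab}-\tfrac12T^c{}_c\,g_{ab},
\end{equation}
where $T_{ab}$ describes all matter other than $\phi$. Let $n$ be a unit
timelike vector orthogonal to the spheres of symmetry, and let $e_\theta$ be
a unit vector tangent to them. Let $\mu_n$, $p_r$ and $p_t$ be the energy
density and the radial and tangential pressures of $T_{ab}$ measured by $n$.
We assume that, for every such $n$,
\begin{equation}\label{eq:matter}
 2\tau(n,n)=\mu_n+p_r+2p_t\geq0,\qquad
 \tau(n,n)-\tau(e_\theta,e_\theta)=p_r+p_t\geq0 .
\end{equation}
These conditions hold for a perfect fluid with $\mu\geq0$, $p\geq0$ and
arbitrary radial velocity, and hence for the fluids of \cite{CG}. They also
hold for collisionless matter, Maxwell fields, massless scalar fields, and
sums of these. Nothing else about $T_{ab}$ will be used.

Two types of potential are considered.
\begin{enumerate}
\item[(i)] \emph{Steep potentials.} $V$ is smooth, $-V'\geq\sqrt2\,V\geq0$,
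and $V(\phi)\leq C_Ve^{C_V|\phi|}$ for some constant $C_V$. This includes
$V_0e^{-\kappa\phi}$ with $\kappa\geq\sqrt2$, finite positive sums of such
terms, and $V=0$.
\item[(ii)] \emph{Shallow potentials.} $V=V_0e^{-\kappa\phi}$ with $V_0>0$
and $0\leq\kappa<\sqrt2$.
\end{enumerate}

\section{Closed spherically symmetric models}\label{sec:models}

Let $(M,g)$ be a smooth, connected, globally hyperbolic four-dimensional
spacetime with a smooth compact spacelike Cauchy surface $\Sigma$. The group
$SO(3)$ acts by isometries that preserve $\Sigma$, $\phi$ and $T_{ab}$. Each
orbit is a spacelike sphere or a single point, called a centre. The centres,
if there are any, form timelike curves. Away from them the metric has the
local form
\begin{equation}
 g=g_{AB}\,dx^Adx^B+r^2d\Omega^2 ,
\end{equation}
and $r^2$ is smooth on all of $M$. The standard examples have
$\Sigma\simeq S^3$ or $\Sigma\simeq S^1\times S^2$.

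Let $n$ be the future unit normal of $\Sigma$ and $K$ its second fundamental
form. We measure the initial data by
\begin{equation}\label{eq:data}
 \phi_*=\max_\Sigma\phi,\qquad
 \ell=\max_\Sigma\, r\,e^{(\phi_*-\phi)/\sqrt2},\qquad
 {\cal N}=\ell\,\max_\Sigma\left(|K|+|n\phi|\right).
\end{equation}
By shifting $\phi$ and rescaling $g$ we can arrange that $\phi_*=0$ and
$\ell=1$. This replaces $V$ by $\ell^2V(\phi_*+\,\cdot\,)$ and preserves all
the assumptions. We keep this normalization until Sec.~\ref{sec:summary}.

Define
\begin{equation}
 \psi=\frac{\phi}{\sqrt2},\qquad R=re^{-\psi},\qquad \rho=\ln R,\qquad
 W=-V-\frac{V'}{\sqrt2}.
\end{equation}
On $\Sigma$ we then have $\psi\leq0$ and $R\leq1$. The warped product form of
the metric gives $\Box\ln r=r^{-2}-R_{ab}e_\theta^ae_\theta^b$. Hence, by
Eq.~(\ref{eq:field}),
\begin{equation}\label{eq:wave}
 \Box\psi=-V-W,\qquad
 \Box\rho=\frac1{r^2}+W-\tau(e_\theta,e_\theta).
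\end{equation}
To treat both types of potential together, we set
\begin{equation}\label{eq:Y}
 Y=\epsilon\,e^{-2j\psi}.
\end{equation}
For type (i) we take $\epsilon=j=0$. For type (ii) we take
$j=\kappa/\sqrt2<1$ and $\epsilon=\min_\Sigma V$, so that $Y=V$. In both
cases $W\geq-Y$.

\subsection{Weighted time}\label{sec:weight}

Let $s>-1$ be an auxiliary variable. Let $\delta>0$, and let $c(s)$ be a
smooth function with $0\leq c\leq1$ that vanishes for $s\leq0$. Both will be
chosen in Sec.~\ref{sec:global}. Put
\begin{gather}
 \lambda(s)=\exp\Big(-2\int_0^sc\Big),\qquad A(s)=\delta(1+s)^2,\\
 P=\sqrt{1+\lambda R^2},\qquad \beta=1-P^{-2},\qquad u=\ln P-\psi .
\end{gather}
Then $0\leq\beta<1$, and
\begin{equation}\label{eq:partials}
 \partial_\rho u=\beta,\qquad \partial_\rho\beta=2\beta(1-\beta),\qquad
 \partial_su=-c\beta .
\end{equation}
Choose a smooth function $m$ with $0\leq m''\leq\nu$, such that $m(\xi)=0$
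for $\xi\leq-L$ and $m(\xi)=\xi$ for $\xi\geq L$. Here $\nu\leq1$ is an
absolute constant, fixed in Sec.~\ref{sec:evolution}, and $L=1/\nu$. Our
weight is the smooth positive function
\begin{equation}\label{eq:F}
 F=e^f,\qquad f=\ln A+m(u-\ln A),
\end{equation}
of a point of $M$ and of $s$. We write $\alpha=m'(u-\ln A)\in[0,1]$. The
weight is a smoothed maximum of $e^u$ and $A$, and it satisfies
\begin{equation}\label{eq:Flower}
 F\geq A,\qquad F\geq e^u\geq e^{-\psi}.
\end{equation}
There are two regions to distinguish.
\begin{itemize}
\item In \emph{region I}, $u-\ln A\geq L$. Here $F=e^u$, $\alpha=1$ and
$m''=0$.
\item In \emph{region II}, $u-\ln A<L$. Here $e^{-\psi}\leq F\leq e^LA$.
\end{itemize}

The weighted time along a timelike curve is the solution of $ds/dt=F$, where
$t$ is proper time. The factor $e^u$ will produce focusing, while $F\geq A$
gives
\[
 t\leq\int_0^\infty\frac{ds}{A}=\frac1\delta
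\]
as long as $s$ is finite. Our aim is therefore to show that $s$ cannot become
infinite at a point of $M$.

For this purpose consider the five-dimensional metric
\begin{equation}\label{eq:ghat}
 \hat g=g+F^{-2}ds^2
\end{equation}
and the spacelike submanifold $\hat\Sigma=\Sigma\times\{0\}$. The future null
normals of $\hat\Sigma$ are proportional to $n\pm F\partial_s$. Along a
geodesic with affine parameter $\zeta$, the momentum $\Pi=F^{-2}ds/d\zeta$
obeys
\[
 \frac{d\Pi}{d\zeta}=-(\partial_sf)\,\frac{ds}{d\zeta}\,\Pi .
\]
It follows that $s$ is strictly monotonic along every null normal geodesic.
Parametrize by $s$ the one that starts at $x_0\in\Sigma$ with tangent
$n+F\partial_s$, and let $X(x_0,s)$ be its projection to $M$. This projection
is timelike and satisfies $ds/dt=F$.

The map $X$ is $SO(3)$-equivariant. In particular, a curve that starts at a
centre consists of centres. If $x_0$ is not a centre, we call the part of
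$X(x_0,\cdot)$ before the first focal point of $\hat\Sigma$ a \emph{ray}.

Near a point that precedes the first focal point, the null normal geodesics
sweep out a smooth null hypersurface. The vector $\partial_s$ is transverse
to it, because $\Pi\neq0$. Thus $X$ is a local diffeomorphism along a ray,
and $s$ is locally a smooth function on $M$ with $g^{ab}s_{,a}s_{,b}=-F^2$.
Its level sets are spacelike, have lapse $1/F$, and are orthogonal to the
rays. The level set $s=0$ is $\Sigma$.

From now on $n$, $K$, $\theta={\rm tr}\,K$, $D$ and $\Delta$ denote the
future unit normal, second fundamental form, expansion, gradient and
Laplacian of these level sets. A dot denotes $d/dt$ along a ray. Since $X$ is
an equivariant local diffeomorphism, the spheres of symmetry are tangent to
the level sets, and $r>0$ along each ray. The eigenvalues of $K$ can
therefore be written as $k+z$, $y+z$, $y+z$, where
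\begin{equation}
 y=\dot\rho,\qquad z=\dot\psi ,
\end{equation}
and $k$ is defined by the radial eigenvalue. In particular,
$\theta=k+2y+3z$.

\subsection{Evolution along the rays}\label{sec:evolution}

In the expressions $nf$, $Df$, $\nabla^2f$ and $\Box f$ the variable $s$ is
held fixed, and likewise for $u$, $\partial_su$ and $\partial_sf$. Put
$v=nu=\beta y-z$, and define the weighted expansion
\begin{equation}
 H=\theta+nf=\theta+\alpha v .
\end{equation}
The acceleration of the rays is $\nabla_nn=-Df$. The Raychaudhuri equation,
the chain rule and the splitting of the wave operator give, respectively,
\begin{align*}
 \dot\theta&=-|K|^2-R_{ab}n^an^b-\Delta f+|Df|^2,\\
 (nf)\dot{}\;&=\nabla^2f(n,n)-|Df|^2+F\,n(\partial_sf),\\
 \Box f&=-\nabla^2f(n,n)+\Delta f-\theta\,nf .
\end{align*}
Combining these, we obtain
\begin{equation}\label{eq:ray}
 -\dot H=|K|^2+R_{ab}n^an^b+\Box f+\theta\,nf-F\,n(\partial_sf).
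\end{equation}
By Eqs.~(\ref{eq:field}), (\ref{eq:wave}), (\ref{eq:partials}) and
(\ref{eq:F}), the terms on the right are
\begin{align*}
 R_{ab}n^an^b&=2z^2-V+\tau(n,n),\\
 \Box f&=\alpha\Box u+m''\left(|Du|^2-v^2\right),\\
 \Box u&=\beta\left[r^{-2}-\tau(e_\theta,e_\theta)\right]+V+(1+\beta)W
   +2\beta(1-\beta)\left(|D\rho|^2-y^2\right),\\
 -n(\partial_sf)&=m''v\left(c\beta+\frac2{1+s}\right)
   +2\alpha c\beta(1-\beta)y .
\end{align*}
The spatial gradients all enter Eq.~(\ref{eq:ray}) with a non-negative sign.
So does the matter, since $\tau(n,n)-\alpha\beta\,\tau(e_\theta,e_\theta)$ is
a convex combination of the two quantities $\tau(n,n)$ and
$\tau(n,n)-\tau(e_\theta,e_\theta)$ controlled by Eq.~(\ref{eq:matter}).
Dropping these terms and using $W\geq-Y$, we find
\begin{equation}\label{eq:main}
 -\dot H\geq{\cal Q}_\alpha+\frac{\alpha\beta}{r^2}-m''v^2
 -F\,n(\partial_sf)-(1-\alpha)V-2Y ,
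\end{equation}
where
\[
 {\cal Q}_\alpha=|K|^2+2z^2+\alpha\left[\theta v-2\beta(1-\beta)y^2\right]
 =(1-\alpha){\cal Q}_0+\alpha{\cal Q}_1 .
\]
Inequality (\ref{eq:main}) involves only quantities on the ray itself. This
is what replaces spatial homogeneity.

The form ${\cal Q}_0=(k+z)^2+2(y+z)^2+2z^2$ is positive definite in
$w=(k,y,z)$. To analyse ${\cal Q}_1$, put
\begin{equation}
 q=k^2+\left[1+(1-\beta)^2\right]y^2,\qquad
 H_1=\theta+v=k+(2+\beta)y+2z .
\end{equation}
Expanding, we get
\[
 {\cal Q}_1=k^2+\beta ky+kz+2(1+\beta^2)y^2+(2+3\beta)yz+2z^2 ,
\]
which can be rewritten as
\begin{equation}\label{eq:Q1}
 {\cal Q}_1=q+(\beta y+z)H_1
 =q+\tfrac12H_1^2-\tfrac12H_1\left[k+(2-\beta)y\right].
\end{equation}
Since $(2-\beta)^2\leq2[1+(1-\beta)^2]$, the Cauchy-Schwarz inequality gives
$[k+(2-\beta)y]^2\leq3q$. Hence ${\cal Q}_1$ is positive definite for every
$\beta\in[0,1]$. By compactness there is an absolute constant $0<a\leq1$
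such that ${\cal Q}_\alpha\geq a|w|^2$ for all $\alpha,\beta\in[0,1]$. We now
fix $\nu=a/4$.

We shall use four consequences of Eq.~(\ref{eq:main}). The first three hold
in region I. There $H=H_1$, and Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:regI}
 -\dot H\geq q+(\beta y+z)H+\frac{\lambda e^{-2\psi}}{P^2}
 +2cF\beta(1-\beta)y-2Y .
\end{equation}

First, suppose that $c=0$ and $\lambda=1$. Define
\[
 \omega=\frac{e^{-\psi}}P,\qquad d\eta=\omega\,dt,\qquad
 \Theta=\frac H\omega .
\]
Since $\dot\omega/\omega=-(\beta y+z)$, the term containing $H$ cancels, and
\begin{equation}\label{eq:Theta}
 \frac{d\Theta}{d\eta}\leq-\frac{k^2+y^2}{\omega^2}-1+\frac{2Y}{\omega^2}.
\end{equation}
For steep potentials $Y=0$, so $\Theta$ is strictly decreasing. This is the
point at which the critical slope $\sqrt2$ and the positive curvature of the
spheres enter.

Second, put $h=H/F$. Using $\dot F/F=\beta y-z-c\beta F$ in
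Eq.~(\ref{eq:regI}), we get
\[
 F\dot h\leq-y^2-2\beta y\left[H+c(1-\beta)F\right]+c\beta FH+2Y .
\]
Completing the square in $y$ gives
\begin{equation}\label{eq:h}
 \frac{dh}{ds}\leq\beta^2\left[h+c(1-\beta)\right]^2+c\beta h
 +\frac{2Y}{F^2}.
\end{equation}

Third, suppose that $cF\leq|H|$, and put $\bar y=[1+(1-\beta)^2]^{1/2}|y|$.
Then $(2-\beta)|y|\leq\sqrt2\,\bar y$ and $2\beta(1-\beta)|y|\leq\bar y/2$.
The last form of Eq.~(\ref{eq:Q1}) now yields
\begin{equation}\label{eq:ricI}
 -\dot H+2Y\geq\frac{H^2}2+\Big(k^2-\frac{|Hk|}2\Big)
 +\Big(\bar y^2-\frac{1+\sqrt2}2|H|\bar y\Big)
 \geq\Big(\frac12-\frac1{16}-\frac38\Big)H^2=\frac{H^2}{16}.
\end{equation}

Fourth, in either region and for $s\geq0$, we have
\[
 m''v^2\leq\frac a2|w|^2,\qquad |n(\partial_sf)|\leq5|w|,\qquad
 |H|\leq5|w| .
\]
Together with $5F|w|\leq a|w|^2/4+25F^2/a$, these give
\begin{equation}\label{eq:ricII}
 -\dot H\geq\frac a{100}H^2-\frac{25}aF^2-V-2Y .
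\end{equation}

Finally, let $J$ be the volume element of the level sets along a ray,
normalized to $J=1$ on $\Sigma$. Since $\dot J/J=\theta$,
\begin{equation}\label{eq:J}
 \frac d{dt}\ln(JF)=H+F\,\partial_sf,\qquad
 \partial_sf=\frac{2(1-\alpha)}{1+s}-\alpha c\beta .
\end{equation}

\section{Global behaviour}\label{sec:global}

We now fix the remaining parameters. Set
\begin{gather*}
 N=4{\cal N}+1,\qquad P_1=2e^N,\qquad \psi_1=(N+1)^2,\qquad s_0=2NP_1^2,\\
 a_1=\frac a{200},\qquad
 b_0=\min\Big\{\frac1{2P_1^2},\frac1{4\sqrt{2+s_0}}\Big\},
\end{gather*}
and define the two comparison functions
\begin{equation}\label{eq:bB}
 b(s)=\frac{b_0}{\sqrt{1+s}},\qquad
 B(s)=\frac{e^{-\psi_1}}{2P_1}
 \exp\left[a_1b_0\left(\sqrt{1+s}-\sqrt{1+s_0}\right)\right].
\end{equation}
Note that $B$ grows faster than any power of $s$, and that $B'/B=a_1b/2$.
Choose $c$ so that $0\leq c\leq b$, with $c=0$ for $s\leq s_0$ and $c=b$ for
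$s\geq s_0+1$.

For a steep potential, define
\[
 V_\delta(s)=V\big(-\sqrt2\,\ln(e^LA(s))\big),
\]
and for a shallow one put $V_\delta=0$. A steep potential is non-increasing.
In both cases, therefore,
\begin{equation}\label{eq:VII}
 V\leq V_\delta+Y\qquad\text{in region II}.
\end{equation}
We choose $\delta\leq1$ so small that
\begin{equation}\label{eq:delta}
 e^LA(s_0)\leq e^{-\psi_1},\qquad
 \frac{25}a\,e^{2L}A^2+V_\delta\leq\frac a{400}B^2
 \quad\text{for all }s\geq0 .
\end{equation}
Such a choice is possible for the following reason. The growth condition in
(i) bounds $V_\delta$ by a polynomial in $s$, uniformly for $\delta\leq1$.
Moreover, $V_\delta\to0$ uniformly on bounded intervals as $\delta\to0$,
because $V(\phi)\leq V(0)e^{-\sqrt2\phi}$ for $\phi\geq0$. Note that
Eq.~(\ref{eq:delta}) implies
\begin{equation}\label{eq:FII}
 2F<B\qquad\text{in region II}.
\end{equation}

Lastly, we require that, for all $s\geq0$,
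\begin{equation}\label{eq:eps}
 4\epsilon\,e^{2\psi_1}P_1^2\leq1,\qquad
 3\epsilon\,b^{-2}B^{-2(1-j)}\leq\frac a{400},\qquad
 2\epsilon\,B^{-2(1-j)}<\frac{|b'|}2 .
\end{equation}
For steep potentials these conditions hold trivially. For shallow ones
$j<1$, so they hold whenever $\epsilon\leq\epsilon_0$, for some
$\epsilon_0(\kappa,{\cal N})>0$. We assume this until
Sec.~\ref{sec:summary}.

\subsection{The expanding phase}

Fix a ray. At its initial point $\lambda=1$, $P\leq\sqrt2$ and $\psi\leq0$.
By Eq.~(\ref{eq:delta}) this point lies in region I, and there
$H=\theta+\beta\dot r/r-(1+\beta)z$. We have $|\theta|\leq\sqrt3|K|$,
$|\dot r/r|\leq|K|/\sqrt2$ and $2|z|=\sqrt2|\dot\phi|$. It follows that
initially
\[
 \Theta\leq4{\cal N}=N-1 .
\]
Let $t_1\geq0$ be the first time at which $\Theta\leq-1$. If there is no such
time, the estimates of this subsection apply to the whole ray.

We claim that
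\begin{equation}\label{eq:boot}
 P<P_1,\qquad\psi<\psi_1,\qquad s<s_0\qquad\text{for }t\leq t_1 .
\end{equation}
These inequalities hold at $t=0$. Consider an initial interval, ending no
later than $t_1$, on which their non-strict versions hold. On this interval
$c=0$ and $\lambda=1$, and the ray lies in region I by
Eq.~(\ref{eq:delta}). By Eq.~(\ref{eq:eps}),
\[
 \frac{2Y}{\omega^2}=2\epsilon\,e^{2(1-j)\psi}P^2\leq\frac12 .
\]
Hence Eq.~(\ref{eq:Theta}) shows that $\Theta$ decreases and that
\[
 \int\Big(\frac{k^2+y^2}{\omega^2}+\frac12\Big)d\eta\leq N .
\]
Since $|\xi|\leq\xi^2+1/2$ for real $\xi$, we deduce
\begin{equation}\label{eq:ints}
 \int d\eta\leq2N,\qquad\int|k|\,dt\leq N,\qquad\int|y|\,dt\leq N,\qquad
 \int H\,dt=\int\Theta\,d\eta\leq2N^2 .
\end{equation}
The third bound gives $R\leq e^N$, and so $P^2\leq1+e^{2N}<P_1^2$.
Integrating $2z=H-k-(2+\beta)y$ gives $\psi\leq N^2+2N<\psi_1$. Finally,
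$ds/d\eta=P^2$ gives $s<s_0$. All three inequalities are thus strict, and
Eq.~(\ref{eq:boot}) follows by continuity.

At $t=t_1$ we have $h=\Theta/P^2<-P_1^{-2}$ and
$H=\omega\Theta<-e^{-\psi_1}/P_1$. By Eq.~(\ref{eq:bB}), the inequalities
\begin{equation}\label{eq:barrier}
 H<-b(s)F,\qquad H<-B(s)
\end{equation}
therefore hold at $t=t_1$.

We also have $\partial_sf=0$ throughout this phase. So Eqs.~(\ref{eq:J}) and
(\ref{eq:ints}) give
\begin{equation}\label{eq:JF}
 JF\leq\sqrt2\,e^{2N^2}e^{-\psi(x_0)}
\end{equation}
for $t\leq t_1$, where $x_0$ is the initial point of the ray.

\subsection{The contracting phase}

We next show that both inequalities in Eq.~(\ref{eq:barrier}) persist along
the rest of the ray. Suppose that one of them first fails at a time
$t_2>t_1$. On $[t_1,t_2]$ we then have $H<0$, $F\leq|H|/b$ and $|H|\geq B$.
By Eqs.~(\ref{eq:Y}) and (\ref{eq:Flower}), and since $b\leq1$,
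\begin{equation}\label{eq:Ybound}
 Y\leq\epsilon F^{2j}\leq\epsilon\,b^{-2}B^{-2(1-j)}H^2 .
\end{equation}
In particular, $3Y\leq aH^2/400$ by Eq.~(\ref{eq:eps}).

In region I we can apply Eq.~(\ref{eq:ricI}), because $cF\leq bF\leq|H|$. In
region II we apply Eq.~(\ref{eq:ricII}), together with Eqs.~(\ref{eq:VII})
and (\ref{eq:delta}). In either case
\begin{equation}\label{eq:riccati}
 \dot H\leq-a_1H^2
\end{equation}
on $[t_1,t_2]$. Consequently
\[
 \frac d{ds}\ln|H|\geq a_1\frac{|H|}F\geq a_1b>\frac{B'}B .
\]
Thus $|H|/B$ increases, and the second inequality in Eq.~(\ref{eq:barrier})
is still strict at $t_2$.

It must then be the first inequality that fails, so $h=-b$ at $t_2$. By
Eq.~(\ref{eq:FII}) this cannot happen in region II. Hence Eq.~(\ref{eq:h})
applies at $t_2$. There Eqs.~(\ref{eq:Ybound}) and (\ref{eq:eps}) give
$2Y/F^2<|b'|/2$. The remaining terms on the right of Eq.~(\ref{eq:h}) are
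estimated in two cases.
\begin{itemize}
\item If $s\geq s_0+1$, then $c=b$, and they equal
$(\beta^4-\beta)b^2\leq0$.
\item If $s\leq s_0+1$, they are at most $b^2$, because $0\leq c\leq b$. The
choice of $b_0$ ensures that $b^2\leq|b'|/2$ in this range.
\end{itemize}
In both cases $d(h+b)/ds<|b'|+b'=0$ at $t_2$. This is impossible, since $h+b$
is negative before $t_2$ and zero at $t_2$.

It follows that Eqs.~(\ref{eq:barrier}) and (\ref{eq:riccati}) hold for all
$t\geq t_1$. We draw two conclusions.

First, $JF$ is non-increasing for $t\geq t_1$. Indeed, in Eq.~(\ref{eq:J}) we
have $\partial_sf\leq0$ in region I, while $F\partial_sf\leq2F<|H|$ in region
II. Thus Eq.~(\ref{eq:JF}) holds along the entire ray.

Second, \emph{for each compact set ${\cal K}\subset M$ there is a number
$\sigma>0$ such that no ray is defined and contained in ${\cal K}$ for all
$0\leq s<\sigma$.} To see this, note that $u$ is bounded above on ${\cal K}$,
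uniformly in $s$, because $\lambda\leq1$. If $s_1>s_0$ is large enough, then
$F=A$ on ${\cal K}$ for all $s\geq s_1$. A ray in ${\cal K}$ therefore takes
the proper time
\[
 \int_{s_1}^{2s_1+1}\frac{ds}A=\frac1{2\delta(1+s_1)}
\]
to pass from $s=s_1$ to $s=2s_1+1$. On the other hand, the ray is in its
contracting phase at $s=s_1$. By Eqs.~(\ref{eq:riccati}) and
(\ref{eq:barrier}), it can continue for a proper time of at most
$1/[a_1B(s_1)]$. Since $B$ grows faster than any power, this is smaller than
the time just computed when $s_1$ is large. We may then take
$\sigma=2s_1+2$.

\subsection{Lifetime and volume}

It remains to pass from the rays to arbitrary timelike curves. We use three
standard facts about a globally hyperbolic spacetime
\cite[Theorem 10.51 and Chapter 14]{ONeill}.
\begin{itemize}
\item The causal future of a compact set is closed.
\item For a spacelike Cauchy surface $\Sigma$, each set
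$J^-(x)\cap J^+(\Sigma)$ is compact.
\item If $\hat\Sigma$ is a spacelike submanifold, every point of
$J^+(\hat\Sigma)$ outside $I^+(\hat\Sigma)\cup\hat\Sigma$ is reached by a
null geodesic normal to $\hat\Sigma$ that has no focal point before its
endpoint.
\end{itemize}

Let $x\in I^+(\Sigma)$ be a point that is not a centre. Put
${\cal K}=J^-(x)\cap J^+(\Sigma)$, and take $\sigma$ as above. Leave $F$
unchanged near $0\leq s\leq\sigma$, and modify it elsewhere to obtain a
smooth positive function on $M\times\mathbb R$ that is independent of $s$ for
large $|s|$.

With this modification, $(M\times\mathbb R,\hat g)$ is globally hyperbolic.
Indeed, an inextendible causal curve projects to a causal curve in $M$.
Suppose the projection had an endpoint. Its length near that endpoint would
be finite, and $F$ is bounded there uniformly in $s$. Then $s$ would also
converge, contradicting inextendibility. The projection is therefore
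inextendible and meets $\Sigma$ exactly once. Hence $\Sigma\times\mathbb R$
is a Cauchy surface.

Now let $(x',s')$ be a boundary point of $J^+(\hat\Sigma)$, with
$0<s'\leq\sigma$ and with $x'$ not a centre. It is the endpoint of a null
normal geodesic without earlier focal points. Since $s$ is monotonic along
this geodesic, it stays where $F$ is unmodified. Its projection for
$0\leq s<s'$ is therefore a ray, and this ray lies in
$J^-(x')\cap J^+(\Sigma)$.

We claim that
\begin{equation}\label{eq:notin}
 (x,\sigma)\notin J^+(\hat\Sigma).
\end{equation}
The centres have codimension three, so there is a timelike curve from some
$x_1\in\Sigma$ to $x$ that avoids them. Since $\Sigma$ is acausal,
$(x_1,\sigma)\notin J^+(\hat\Sigma)$. If Eq.~(\ref{eq:notin}) were false,
this curve would contain a point $x'$ for which $(x',\sigma)$ is on the
boundary of $J^+(\hat\Sigma)$. There would then be a ray in ${\cal K}$
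defined for all $0\leq s<\sigma$, contrary to the choice of $\sigma$.

Suppose next that a timelike curve from $\Sigma$ to $x$ had length at least
$1/\delta$. Along it, solve $ds/dt=A(s)$ with $s(0)=0$ until $s=\sigma$. This
takes a time less than $1/\delta$. Keep $s$ constant afterwards. Since
$A\leq F$, the result is a $\hat g$-causal curve from $\hat\Sigma$ to
$(x,\sigma)$, which contradicts Eq.~(\ref{eq:notin}). Thus
\begin{equation}\label{eq:life}
 d(\Sigma,x)\leq1/\delta ,
\end{equation}
where $d$ is the Lorentzian distance. Since $d$ is lower semicontinuous, this
bound extends to the centres.

To estimate the volume, note that $(x,0)\in I^+(\hat\Sigma)$. By
Eq.~(\ref{eq:notin}), the point $(x,s')$ is on the boundary of
$J^+(\hat\Sigma)$ for some $0<s'<\sigma$. Hence $x$ either lies on a ray or
is a focal endpoint of one. Focal endpoints are critical values of $X$, so
they have measure zero by Sard's theorem. The centres also have measure zero.
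Along the rays, the Jacobian of $X$ is
\[
 \frac JF=\frac{JF}{F^2}\leq\frac{JF}{A^2}.
\]
The area formula and Eq.~(\ref{eq:JF}) therefore give
\begin{equation}\label{eq:vol}
 {\rm Vol}\,J^+(\Sigma)\leq\sqrt2\,e^{2N^2}\int_\Sigma e^{-\psi}d\Sigma
 \int_0^\infty\frac{ds}{A^2}
 =\frac{\sqrt2\,e^{2N^2}}{3\delta^2}\int_\Sigma e^{-\psi}d\Sigma .
\end{equation}

All our assumptions are invariant under time reversal, so
Eqs.~(\ref{eq:life}) and (\ref{eq:vol}) also hold to the past of $\Sigma$. In
particular, the lifetime of $M$ is at most $2/\delta$.

\subsection{The threshold $\kappa^2=2$}\label{sec:summary}

For $0<\kappa^2<2$, the curvature scaling solution \cite{HCW,CG} is
\begin{equation}\label{eq:scaling}
 g=-dt^2+\frac{\kappa^2t^2}{2-\kappa^2}\,d\Omega_3^2,\qquad
 V_0e^{-\kappa\phi}=\frac4{\kappa^2t^2},\qquad T_{ab}=0,\qquad t>0,
\end{equation}
where $d\Omega_3^2$ is the metric of the unit three-sphere. It has
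$\dot\phi=2/(\kappa t)$ and $\dot\phi^2=V$, and the field equations follow by
substitution. This spacetime is closed and spherically symmetric, and its
lifetime and volume are infinite. For $\kappa=0$, de Sitter space has the
same properties.

Undoing the normalization of $\phi_*$ and $\ell$, we can summarize our
results as follows.

\medskip\noindent{\bf Theorem.} {\it Let $(M,g)$ be a closed spherically
symmetric spacetime as in Sec.~\ref{sec:models} that satisfies
Eqs.~(\ref{eq:field}) and (\ref{eq:matter}). Define $\phi_*$, $\ell$ and
${\cal N}$ by Eq.~(\ref{eq:data}).
\begin{enumerate}
\item[(a)] If $V$ is steep, in particular if $V=V_0e^{-\kappa\phi}$ with
$\kappa\geq\sqrt2$, then every timelike curve in $M$ has length at most
$C\ell$, and
\[
 {\rm Vol}\,M\leq C\ell\int_\Sigma e^{(\phi_*-\phi)/\sqrt2}\,d\Sigma .
\]
The constant $C$ depends only on ${\cal N}$ and on the function
$\ell^2V(\phi_*+\,\cdot\,)$.
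\item[(b)] If $V=V_0e^{-\kappa\phi}$ with $0\leq\kappa<\sqrt2$, there is an
$\epsilon_0(\kappa,{\cal N})>0$ such that the same bounds hold whenever
$\ell^2\min_\Sigma V\leq\epsilon_0$. Here $C$ depends only on ${\cal N}$.
\item[(c)] For every $0\leq\kappa<\sqrt2$ and $V_0>0$, there is such a
spacetime with infinite lifetime and infinite volume. Thus the slope $\sqrt2$
in (a) cannot be lowered, and the smallness condition in (b) cannot be
omitted.
\end{enumerate}}

\section{Discussion}

We have shown that the critical slope found for closed FRW and
Kantowski-Sachs models in \cite{CG} does not depend on homogeneity. When
$\kappa^2\geq2$, no closed spherically symmetric universe expands forever,
and neither does any region within one. Every timelike geodesic is incomplete
in both directions. The bounds require no control of the scalar field or of
the fluid away from the initial surface. When $\kappa^2<2$, part (b) gives
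the inhomogeneous counterpart of the recollapsing solutions of \cite{CG}. It
includes the case of a small positive cosmological constant.

For $V=0$ the theorem recovers the finiteness of the lifetime proved by
Burnett \cite{Burnett2}, under the weaker matter conditions
(\ref{eq:matter}). His bound, ten times the maximum of twice the mass
function on $\Sigma$, is simple and explicit, whereas we have made no effort
to optimize our constants. Compared with the weighted singularity theorem of
Galloway and Woolgar \cite{GW}, we need neither initial contraction nor a
bound on the weight, but we do need spherical symmetry. The curvature of the
spheres brings about the contraction, and the dependence of the weight on $s$
converts it into a bound on physical proper time.

As in Burnett's work, recollapse is understood here as finite lifetime. The
theorem does not describe the boundary of the spacetime. For a fluid, the
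smooth evolution may end in a shock or a shell crossing before a crunch is
reached. For $\kappa^2<2$ we have also not classified the solutions that
expand forever. The alternative between global recollapse and global
inflation cannot hold in general without homogeneity. Already for $\kappa=0$,
the Schwarzschild-de Sitter spacetime with $S^1\times S^2$ Cauchy surfaces
has both collapsing and inflating regions.

Finally, the growth condition on steep potentials was used only to choose
$\delta$ in Eq.~(\ref{eq:delta}). We do not know whether it can be removed.

\end{document}
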